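\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\DynFO}{\mathsf{DynFO}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\hv}{\operatorname{heavy}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cnt}{\mathrm{Cnt}}

\title{Dynamic Isomorphism is in DynFO for Bounded Treewidth, Bounded Genus and All Vortex-Free Classes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dynamic Isomorphism of Vortex-Free Graphs is in DynFO}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Complexity theory and logic}
\keywords{Dynamic complexity, graph isomorphism, treewidth, genus, graph minors}

\begin{document}
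\maketitle

\begin{abstract}
Graph isomorphism has efficient parallel algorithms on trees, planar graphs, graphs of bounded treewidth and graphs of bounded genus. When the graphs change one edge at a time, one can hope to update the answer in constant parallel time, that is, in the class $\DynFO$. This was achieved for trees in 1998 and for planar graphs in 2026, in both cases under the promise that the graphs never leave the class.

We show that isomorphism is in $\DynFO$ for graphs of bounded treewidth and for graphs of bounded genus. More generally, it is in $\DynFO$ for clique-sums of graphs that embed in a fixed surface after the deletion of boundedly many vertices. This covers every minor-closed class for which the graph minor structure theorem needs no vortices. We maintain an explicit isomorphism, and we need no promise on the sequence of changes. The graphs may become arbitrary, and the answer is correct at every moment at which one of them lies in the class.

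The main idea is to maintain neither an embedding nor a tree decomposition. We prove that random walks to a constant number of suitably chosen vertices identify all vertices of the graph, except inside pieces with a small boundary. After a change, these vertices can be chosen so that no such piece is affected.
\end{abstract}

\section{Introduction}\label{sec:intro}

The graph isomorphism problem asks whether two graphs are the same up to a renaming of the vertices. It is solvable in polynomial time on every class of graphs that excludes a fixed minor~\cite{Ponomarenko,Grohe}. It is in logarithmic space, and hence efficiently parallelisable, for trees~\cite{Lindell}, planar graphs~\cite{DLNTW}, graphs of bounded genus~\cite{EK} and graphs of bounded treewidth~\cite{ES}.

These algorithms receive their whole input at once. If edges are inserted and deleted over time, we may store auxiliary data and try to update the answer more cheaply. In the framework of Patnaik and Immerman~\cite{PI} (see also~\cite{DST}), a problem is in $\DynFO$ if first-order formulas can perform the updates. By~\cite{BIS}, such an update takes constant time on polynomially many processors. The class contains directed reachability and matrix rank~\cite{DKMSZ}, as well as monadic second-order properties of graphs of bounded treewidth~\cite{DMSVZ}.

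Less is known about isomorphism. Etessami~\cite{Etessami} placed tree isomorphism in $\DynFO$. Mehta~\cite{Mehta} handled planar graphs that remain $3$-connected, using polynomial-time precomputation. Datta, Khan and Mukherjee~\cite{DKM} showed how to maintain a planar embedding and suggested isomorphism as a possible application. Building on their work, Datta, Khan, Tschirbs, Vortmeier and Zeume~\cite{DKTVZ} recently proved that planar isomorphism is in $\DynFO$. Both of these papers track the tree of triconnected components and use the uniqueness of the embedding of a $3$-connected planar graph. Both also require the graph to be planar at all times.

\subparagraph*{Our contribution.}
We extend dynamic isomorphism to all the logspace classes listed above and to their combinations, and we remove the requirement on intermediate graphs. Let $\CC_k$ be the class of graphs that have a tree decomposition of adhesion at most $k$ in which every torso has Euler genus at most $k$ after the deletion of at most $k$ vertices. We call a class \emph{vortex-free} if it is contained in some $\CC_k$. The name refers to the graph minor structure theorem~\cite{RS16}, which describes all graphs with an excluded minor by these ingredients and one more, the vortices.

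\begin{restatable}{theorem}{main}\label{thm:main}
Fix $k$, and let $G_1$ and $G_2$ be graphs on $n$ vertices that undergo arbitrary insertions and deletions of single edges. A binary relation $I$ with the following properties can be maintained in $\DynFO$.
\begin{alphaenumerate}
\item At all times, $I$ is either empty or an isomorphism from $G_1$ to $G_2$.
\item Whenever the current graphs are isomorphic and belong to $\CC_k$, the relation $I$ is not empty.
\end{alphaenumerate}
\end{restatable}

Thus the program decides isomorphism whenever at least one of the current graphs is in $\CC_k$, regardless of what happened before.

\begin{corollary}\label{cor:classes}
Isomorphism is in $\DynFO$, in the sense of \cref{thm:main}, for each of the following classes:
\begin{romanenumerate}
\item graphs of bounded treewidth;
\item graphs of bounded genus, also with a bounded number of additional apex vertices;
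\item $H$-minor-free graphs, where $H$ can be drawn with at most one crossing, such as $K_5$ or $K_{3,3}$;
\item $H$-minor-free graphs, where $H$ is a minor of a shallow-vortex grid in the sense of~\cite{TW}.
\end{romanenumerate}
\end{corollary}

The first two classes are vortex-free by definition, the third by a theorem of Robertson and Seymour~\cite{RS93}, and the fourth by a theorem of Thilikos and Wiederrecht~\cite{TW}. The latter authors also show that (iv) lists all graphs $H$ for which the $H$-minor-free graphs are vortex-free. To our knowledge, none of the four statements was known, even under a promise. We do not settle the case of an arbitrary excluded minor; \cref{sec:concl} shows where the method stops.

\subparagraph*{Organization.}
\Cref{sec:prelim} fixes notation and states the results we use, and \cref{sec:overview} explains the ideas. \Cref{sec:machinery} states our graph theoretic results. \Cref{sec:aux} lists the auxiliary relations, and \cref{sec:basic} shows how to maintain the two basic ones. In \cref{sec:algo} we outline the update and deduce \cref{thm:main}. The deferred proofs are in \cref{sec:graphdetails,sec:details}.

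\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected; see~\cite{Diestel} for standard notions. For a vertex set $R$, we write $N(R)$ for the set of vertices outside $R$ that have a neighbour in $R$. A \emph{connected set} is a non-empty vertex set that induces a connected subgraph. We identify components with their vertex sets. For a connected set $R$, the graph $G/R$ is obtained by contracting $R$ to one vertex. The graph $G\langle R\rangle$ has vertex set $R\cup N(R)$ and contains the edges of $G$ with at least one end in $R$. For a tuple $\bar x$, the letter $X$ denotes the set of its entries.

\subsection{Tree Decompositions}

Let $(T,(B_t)_{t\in T})$ be a tree decomposition of $G$. Its \emph{adhesion sets} are the sets $B_t\cap B_{t'}$ for edges $tt'$ of $T$, and its \emph{adhesion} is their maximum size. The \emph{torso} at $t$ is obtained from $G[B_t]$ by turning each adhesion set at $t$ into a clique. Each class $\CC_k$ is closed under subgraphs, since the bags can be restricted.

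We also need a variant of the torso. For $B\subseteq V(G)$, let $\tor(G,B)$ be the graph on $B$ in which two vertices are adjacent if $G$ has a path between them with no inner vertex in $B$. Then $\tor(G,B_t)$ is a subgraph of the torso at $t$. If a connected set $P$ of $G$ meets $B$, then $P\cap B$ is connected in $\tor(G,B)$.

The next lemma is the decomposition into blocks and triconnected components, with the cycles further split into triangles.

\begin{lemma}[see~\cite{HT}]\label{lem:tutte}
Every graph $G$ has a tree decomposition of adhesion at most $2$ such that, for each bag $B$, either $|B|\le3$ or $\tor(G,B)$ is a $3$-connected minor of $G$.
\end{lemma}

\subsection{Surfaces}

The \emph{Euler genus} of a graph is the least value of $2-\chi(\Sigma)$ over the closed connected surfaces $\Sigma$ in which it embeds. It does not increase when taking minors. By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor. We use one further standard fact.

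\begin{lemma}\label{lem:contract}
Let $H$ have Euler genus at most $g$, and let $R$ be a connected set such that $H[R]$ has Euler genus $g$. Then $H/R$ is planar.
\end{lemma}
\begin{proof}
Embed $H$ in a surface of Euler genus $g$. The induced embedding of the connected graph $H[R]$ has minimum Euler genus, so all its faces are open discs~\cite{Youngs}. Each component of $H-R$ lies in one of these discs, together with its edges to $R$. Collapsing the boundary of a disc to a point gives a sphere. Hence $H/R$ is a union of planar graphs that share only the contracted vertex.
\end{proof}

\subsection{Dynamic Complexity}

We use the same model as~\cite{DKTVZ}. The domain is fixed and carries a linear order with addition and multiplication. The input graphs are initially edgeless. A \emph{dynamic program} stores auxiliary relations of fixed arity, whose initial values are first-order definable. After each change, every relation is redefined by a first-order formula that may refer to the input, the old auxiliary relations and the changed edge. A relation is \emph{maintained in} $\DynFO$ if it is an auxiliary relation of such a program.

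First-order formulas can be composed, so an update may consist of a constant number of stages. By adding arguments to all relations, we can run one copy of a program for each tuple of a fixed length. Polynomially bounded numbers are encoded as tuples.

\begin{theorem}[Patnaik and Immerman~\cite{PI}]\label{thm:conn}
Reachability in undirected graphs can be maintained in $\DynFO$.
\end{theorem}

\begin{theorem}[Datta, Kulkarni, Mukherjee, Schwentick and Zeume~\cite{DKMSZ}]\label{thm:rank}
Consider an initially zero integer matrix whose dimensions and entries are bounded in absolute value by the size of the domain. Its rank over $\mathbb{Q}$ can be maintained in $\DynFO$ under changes of single entries.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

\subparagraph*{Issues with maintaining structure.}
The static algorithms first compute a canonical decomposition or embedding. A single change can alter such an object everywhere, and tracking this takes considerable work even in the plane~\cite{DKM,DKTVZ}. Beyond the plane there is a further difficulty: $3$-connected graphs no longer have unique embeddings. In our approach, decompositions and embeddings occur only in the correctness proof.

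\subparagraph*{Pieces.}
A piece is a connected set with at most $J$ neighbours, for a constant $J$ that depends on $k$. There are polynomially many pieces, and we store an isomorphism for every isomorphic pair. To compare two pieces after a change, we cut both into smaller pieces that do not contain an end of the changed edge. The old isomorphisms between these are still valid.

Cutting at an end of the changed edge enlarges the boundary, so the smaller pieces may have more than $J$ neighbours. When the treewidth is bounded, we can repair this by also cutting at a constant number of bags. A formula can simply quantify over their vertices and the images of these vertices. In a large grid, however, no bounded set of further cuts helps. There we must cut at unboundedly many vertices, and we must know their images.

\subparagraph*{Signatures.}
Fix a tuple $\bar x$ of vertices. The signature of a vertex $w$ records how likely a random walk from $w$ is to be absorbed at each entry of $\bar x$. Signatures solve a linear system in which a change modifies only a few coefficients, so \cref{thm:rank} lets us compare them. If a vertex has a unique signature, then its image is determined by the image of $\bar x$.

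\subparagraph*{Twin pairs.}
Two vertices with equal signatures give rise to two disjoint connected sets that avoid $\bar x$ and have the same neighbours in the rest of the graph. We call this a twin pair. Together with a third connected set, a twin pair tends to produce a minor $K_{3,r}$, which a surface cannot host for large $r$. Our main graph theoretic result, \cref{thm:pin}, says that in $\CC_k$ any prescribed set $S$ can be extended to a tuple $\bar x$ so that all remaining twin pairs are confined to pieces. The length of $\bar x$ depends on $|S|$, but the bound $J$ does not. This independence is what keeps the arity of our relations fixed.

\subparagraph*{Removing the promise.}
Whether a given relation is an isomorphism is a first-order property, so we can check every map before storing it. Moreover, the entry for a piece is computed from entries for its subgraphs. Since $\CC_k$ is closed under subgraphs, the entries for pieces in $\CC_k$ stay correct whatever happens elsewhere.

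\subparagraph*{Comparison with existing literature.}
Identifying the vertices of a $3$-connected planar graph by a linear system goes back to Tutte's spring embedding~\cite{Tutte}. It was applied to isomorphism in~\cite{KPS} and brought to the dynamic setting in~\cite{DKTVZ}, and our signatures are a variant of it. The difference is that we use one system on the whole graph and analyse where it fails. The connectivity of the positive and negative parts of a solution is a classical nodal domain argument; see~\cite{Holst}. Excluded minors $K_{3,r}$ are used in static isomorphism testing in~\cite{Neuen}. Storing isomorphisms between parts, along with the numbers of isomorphic siblings, comes from the programs for trees~\cite{Etessami,DKMTVZ}. The minimum hitting set in the proof of \cref{lem:surface} is a standard device from the theory of brambles~\cite{Reed}.

\section{Graph Theoretic Machinery}\label{sec:machinery}

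This section states the results on which the program rests. The proofs are in \cref{sec:graphdetails}.

\begin{definition}[Signature]
Let $\bar x=(x_1,\dots,x_m)$ be a tuple of distinct vertices of $G$. The \emph{signature} function $\sigma_{\bar x}\colon V(G)\to\mathbb{Q}^m$ maps $x_i$ to the $i$-th unit vector, maps isolated vertices outside $X$ to zero, and satisfies
\begin{equation}\label{eq:sig}
2\deg(w)\,\sigma_{\bar x}(w)=\sum_{w'\in N(w)}\sigma_{\bar x}(w')\qquad\text{for all } w\notin X.
\end{equation}
\end{definition}

On the non-isolated vertices outside $X$ this system is strictly diagonally dominant, so it has a unique solution. Its $i$-th coordinate at $w$ is the probability that a random walk from $w$, killed with probability $1/2$ before each step, first enters $X$ at $x_i$. Outside $X$ all coordinates are therefore at most $1/2$, and no other vertex shares its signature with an entry of $\bar x$.

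\begin{restatable}{lemma}{transport}\label{lem:transport}
Let $\bar x$ and $\bar x'$ be equally long tuples of distinct vertices in graphs $G$ and $G'$. Let $R\subseteq V(G)\setminus X$ and $R'\subseteq V(G')\setminus X'$, and let $\beta\colon G\langle R\rangle\to G'\langle R'\rangle$ be an isomorphism with $\beta(R)=R'$. If $\sigma_{\bar x}(w)=\sigma_{\bar x'}(\beta(w))$ holds for all $w\in N(R)$, then it holds for all $w\in R$.
\end{restatable}

\begin{definition}[Twin pair]
A \emph{twin pair} consists of two disjoint connected sets $P,Q$ such that each vertex outside $P\cup Q$ has a neighbour in $P$ if and only if it has a neighbour in $Q$. It \emph{avoids} a set $X$ if $(P\cup Q)\cap X=\emptyset$.
\end{definition}

\begin{restatable}{lemma}{twins}\label{lem:twins}
If distinct non-isolated vertices $u,v\notin X$ satisfy $\sigma_{\bar x}(u)=\sigma_{\bar x}(v)$, then there is a twin pair $(P,Q)$ that avoids $X$ and has $u\in P$ and $v\in Q$.
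\end{restatable}

When we pass to a bag of a tree decomposition, one half of a twin pair may disappear. The next definition allows for this.

\begin{definition}[Pinnable class]\label{def:pin}
A connected set $P$ disjoint from $X$ is \emph{$X$-loose} if it belongs to a twin pair that avoids $X$, or if $N(P)$ is a (possibly empty) clique.

A class $\GG$ is \emph{pinnable} if there are a number $J$ and a non-decreasing function $f$ such that, for all $G\in\GG$ and $S\subseteq V(G)$, there are sets $S\subseteq X\subseteq D\subseteq V(G)$ with the following properties:
\begin{alphaenumerate}
\item $|X|\le f(|S|)$;
\item no $X$-loose set meets $D$;
\item every component of $G-D$ has at most $J$ neighbours in $G$.
\end{alphaenumerate}
\end{definition}

\begin{restatable}{theorem}{pinning}\label{thm:pin}
For every $k$, the class $\CC_k$ is pinnable.
\end{restatable}

From now on we fix $k$, take $J$ and $f$ from \cref{thm:pin}, and put $M=f(J+4)$. The following notions are defined for an arbitrary graph $G$.

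\begin{definition}[Piece]
A \emph{piece} is a pair $p=(C,\bar a)$, where $C$ is a connected set with $|N(C)|\le J$ and $\bar a$ lists $N(C)$ without repetition. We call $C$ its \emph{interior} and $\bar a$ its \emph{boundary}. An \emph{isomorphism} from $(C,\bar a)$ to $(C',\bar a')$ is an isomorphism $G\langle C\rangle\to G\langle C'\rangle$ that maps $\bar a$ to $\bar a'$. The piece is \emph{good} if $G\langle C\rangle\in\CC_k$.
\end{definition}

Distinct pieces with the same boundary are distinct components of the graph with that boundary deleted. Their interiors are therefore disjoint and non-adjacent.

\begin{definition}[Anchor]
Let $(C,\bar a)$ be a piece. Let $\bar x$ be a tuple of distinct vertices of $C\cup N(C)$ that begins with $\bar a$ and contains a vertex of $C$.
\begin{itemize}
\item A vertex of $C\cup N(C)$ is \emph{pinned} if no other vertex of $C\cup N(C)$ has the same value of $\sigma_{\bar x}$. We write $U$ for the set of pinned vertices. Note that $X\subseteq U$.
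\item A \emph{cell} is a piece $(R,\bar b)$ with $R\subseteq C\setminus X$ and $N(R)\subseteq U$.
\item The tuple $\bar x$ is an \emph{anchor} if every vertex of $C\setminus U$ lies in the interior of a cell.
\end{itemize}
\end{definition}

\begin{restatable}{lemma}{anchors}\label{lem:anchors}
Let $(C,\bar a)$ be a good piece. Any set of at most four vertices of $C$ is contained in an anchor of length at most $M$.
\end{restatable}

Let $p=(C,\bar a)$ and $p'=(C',\bar a')$ be pieces with $|\bar a|=|\bar a'|$. Let $\bar x$ and $\bar x'$ be equally long anchors of them, with sets $U$ and $U'$ of pinned vertices. The anchors are \emph{compatible} if the following two conditions hold.
\begin{romanenumerate}
\item There is an isomorphism $\pi\colon G\langle C\rangle[U]\to G\langle C'\rangle[U']$ that preserves signatures. It is then unique and maps $\bar x$ to $\bar x'$.
\item For each tuple $\bar b$ over $U$, the cells of $p$ with boundary $\bar b$ can be matched bijectively with the cells of $p'$ with boundary $\pi(\bar b)$ so that matched cells are isomorphic.
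\end{romanenumerate}
Let $B(\bar b)$ be the union of the interiors of the cells of $p$ with boundary $\bar b$, and define $B'(\bar b')$ in the same way for $p'$. Choose any matchings as in (ii) and any isomorphisms between matched cells. For each $\bar b$ with $B(\bar b)\ne\emptyset$, these combine to an isomorphism
\[
\beta_{\bar b}\colon G\langle B(\bar b)\rangle\to G\langle B'(\pi(\bar b))\rangle .
\]
Cells with different boundaries may overlap, and the maps $\beta_{\bar b}$ may disagree there. The next lemma shows that a simple rule resolves this. We order tuples first by length and then lexicographically.

\begin{restatable}{lemma}{glue}\label{lem:glue}
Let $p=(C,\bar a)$ and $p'=(C',\bar a')$ be pieces.
\begin{alphaenumerate}
\item If $\gamma\colon p\to p'$ is an isomorphism and $\bar x$ is an anchor of $p$, then $\gamma(\bar x)$ is an anchor of $p'$ that is compatible with $\bar x$.
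\item Given compatible anchors, put $\alpha(w)=\pi(w)$ for $w\in U$. For $w\in C\setminus U$, put $\alpha(w)=\beta_{\bar b}(w)$, where $\bar b$ is the first tuple with $w\in B(\bar b)$. Then $\alpha$ is an isomorphism from $p$ to $p'$.
\end{alphaenumerate}
\end{restatable}

\section{Query Model and Auxiliary Relations}\label{sec:aux}

\paragraph*{Query Model}
We place $G_1$ on the vertices $1,\dots,n$ and $G_2$ on the vertices $n+1,\dots,2n$, and write $G$ for their disjoint union. No change is forbidden or rejected. The relation $I$ tells us whether an isomorphism has been found and, if so, gives the image of each vertex.

\paragraph*{Auxiliary Relations}
A piece is named by its boundary and the least vertex of its interior, which we call its \emph{leader}. All tuples below have bounded length, and we use a separate relation for each combination of lengths. We maintain the following.
\begin{romanenumerate}
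\item $\Conn(\bar a,v,w)$, for $|\bar a|\le J$, holds if $v$ and $w$ are connected after the deletion of the vertices of $\bar a$.
\item $\Eq(\bar x,v,\bar x',v')$, for $|\bar x|=|\bar x'|\le M$, holds if $\sigma_{\bar x}(v)=\sigma_{\bar x'}(v')$. We require this only when each of $v,v'$ is non-isolated or occurs in its tuple.
\item $\Map(p,p',\cdot,\cdot)$, for pieces $p$ and $p'$, is either empty or an isomorphism from $p$ to $p'$. It is non-empty whenever $p$ is good and isomorphic to $p'$.
\item $\Cnt(p,y)$, for a good piece $p$ and a vertex $y$, is the number of pieces that have the same boundary as $p$, are isomorphic to $p$, and have a leader at most $y$. It is stored as the graph of a function. Its entries for pieces that are not good are arbitrary.
\end{romanenumerate}
A piece isomorphic to a good piece is good. So $\Map$ decides exactly whether two pieces are isomorphic as soon as one of them is good. The program does not need to know which pieces are good.

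\section{Dynamic Connectivity and Signatures}\label{sec:basic}

\begin{lemma}\label{lem:basic}
The relations $\Conn$ and $\Eq$ can be maintained in $\DynFO$ for arbitrary graphs.
\end{lemma}
\begin{proof}
For $\Conn$ we proceed as in~\cite{DKM}. For each $\bar a$ we run a copy of the program of \cref{thm:conn} that ignores edges incident with $\bar a$.

For $\Eq$, fix $\bar x,v,\bar x',v'$ and a coordinate $i$. Consider a homogeneous linear system in an unknown $t$ and unknowns $h(w),h'(w)$ for $w\in V(G)$. It consists of the equations
\[
h(x_i)=t,\qquad h(x_j)=0\quad(j\ne i),\qquad 2\deg(w)h(w)=\sum_{w'\in N(w)}h(w')\quad(w\notin X),
\]
and the corresponding equations for $h'$ and $\bar x'$. In its solutions $t$ is arbitrary. On $X$ and on the non-isolated vertices, $h$ equals $t$ times the $i$-th coordinate of $\sigma_{\bar x}$, and likewise for $h'$. Hence $\sigma_{\bar x}(v)$ and $\sigma_{\bar x'}(v')$ agree in coordinate $i$ if and only if all solutions satisfy $h(v)=h'(v')$. This is the case if and only if adding this equation does not increase the rank.

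The two matrices have $O(n)$ rows and columns, and entries of absolute value $O(n)$. For the edgeless graph they have a constant number of non-zero entries, which are inserted during initialisation. A change of one edge alters at most eight entries of each matrix, each by a constant. We maintain both ranks by \cref{thm:rank}, for all choices of the parameters.
\end{proof}

From $\Conn$ we can define in $\FO$ the names of all pieces and membership in their interiors. Using $\Eq$ as well, we can define the pinned vertices, the cells and the map $\pi$ for given tuples of length at most $M$. The restriction on $\Eq$ does not matter here, because a piece whose interior contains an isolated vertex has no other vertex, and this vertex occurs in every anchor.

\section{Dynamic Isomorphism: Algorithm Overview}\label{sec:algo}

Insertions and deletions are treated in the same way. When an edge $uv$ changes, the program performs four stages.
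\begin{enumerate}
\item Update $\Conn$ and $\Eq$.
\item For each pair of pieces, try all pairs of tuples of length at most $M$ as anchors. Assemble a candidate map by the rule of \cref{lem:glue}, using the old relations $\Map$ and $\Cnt$ for the cells. Store the first candidate that is an isomorphism.
\item Update $\Cnt$. For each boundary, at most two pieces disappear and at most two appear.
\item Define $I$ by pairing the components of $G_1$ with those of $G_2$.
\end{enumerate}
The second and third stages are described in \cref{sec:details}, where we prove the following.

\begin{restatable}{lemma}{update}\label{lem:update}
Relations $\Map$ and $\Cnt$ with the properties required in \cref{sec:aux} can be maintained in $\DynFO$ for arbitrary graphs.
\end{restatable}

The main theorem follows.

\main*
\begin{proof}
The components of $G$ are the pieces with empty boundary. For a component $p$ with leader $y$, put $\rho(p)=\Cnt(p,y)$. Pair each component $p$ of $G_1$ with the component $p'$ for which $\Map(p,p',\cdot,\cdot)$ is non-empty and
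\[
\rho(p')=\rho(p)+\Cnt(p,n).
\]
Let $I_0$ be the union of the maps $\Map(p,p',\cdot,\cdot)$ over all such pairs. Put $I=I_0$ if $I_0$ is an isomorphism from $G_1$ to $G_2$, and $I=\emptyset$ otherwise. This is a first-order definition, and it ensures (a).

If $G_1$ and $G_2$ are isomorphic and lie in $\CC_k$, then all components are good. Within each isomorphism type, the $j$-th component of $G_1$ is then paired with the $j$-th component of $G_2$. So $I_0$ is an isomorphism, which proves (b).
\end{proof}

\section{Details on the Graph Theoretic Machinery}\label{sec:graphdetails}

\subsection{Signatures}

\transport*
\begin{proof}
Let $d(w)$ be one coordinate of $\sigma_{\bar x}(w)-\sigma_{\bar x'}(\beta(w))$. It vanishes on $N(R)$ and on the isolated vertices of $R$. As $\beta$ preserves the degrees of the vertices in $R$, we have $2\deg(w)d(w)=\sum_{w'\in N(w)}d(w')$ for $w\in R$. If $d$ were not identically zero, a vertex $w$ maximising $|d|$ would satisfy $2|d(w)|\le|d(w)|$, which is impossible.
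\end{proof}

\twins*
\begin{proof}
Let $L=2\Delta-A$, where $A$ is the adjacency matrix and $\Delta$ is the diagonal matrix of degrees. Let $W$ be the set of non-isolated vertices outside $X$, and let $L_W$ be the corresponding principal submatrix. It is symmetric and invertible. Write $e_u,e_v$ for the unit vectors of $u,v$. Define $\varphi=L_W^{-1}(e_u-e_v)$ on $W$, and $\varphi=0$ elsewhere.

Let $c_i$ be the indicator vector of $N(x_i)\cap W$. By \eqref{eq:sig}, the $i$-th coordinate of the signature function on $W$ is $L_W^{-1}c_i$. Hence
\[
\sum_{w\in N(x_i)}\varphi(w)=c_i^{\mathsf T}L_W^{-1}(e_u-e_v)=\sigma_{\bar x}(u)_i-\sigma_{\bar x}(v)_i=0.
\]
So the equation $L\varphi=e_u-e_v$ holds at every vertex of the graph, including those of $X$. Summing it over all vertices gives $\sum_w\deg(w)\varphi(w)=0$. Since $\varphi\ne0$, both $P=\{w:\varphi(w)>0\}$ and $Q=\{w:\varphi(w)<0\}$ are non-empty.

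Let $w$ maximise $\varphi$ within a component of $G[P]$. No neighbour of $w$ has a larger value, so $(L\varphi)(w)\ge\deg(w)\varphi(w)>0$, and thus $w=u$. Therefore $P$ is connected and contains $u$. Likewise, $Q$ is connected and contains $v$. For every vertex outside $P\cup Q$, the values of $\varphi$ on its neighbours sum to zero. It therefore has a neighbour in $P$ if and only if it has one in $Q$.
\end{proof}

\subsection{Operations on Pinnable Classes}

The graphs with at most three vertices form a pinnable class: take $X=D=V(G)$. The union of two pinnable classes is pinnable. Our other basic examples come from the next lemma.

\begin{lemma}\label{lem:hit}
Fix $c$ and $\omega$. The class of graphs that have no clique of size greater than $\omega$, and have a set $X_0$ of at most $c$ vertices that no twin pair avoids, is pinnable.
\end{lemma}
\begin{proof}
Put $X=S\cup X_0$, and let $D$ consist of the vertices that lie in no $X$-loose set. The $X$-loose sets are exactly the connected sets disjoint from $X$ whose neighbourhood is a clique.

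Let $P$ and $P'$ be $X$-loose with $P\cup P'$ connected. If $P'$ misses $N(P)$, then $P'\subseteq P$. Otherwise the clique $N(P)$ has a vertex in $P'$. It is then contained in $P'\cup N(P')$, so $N(P\cup P')\subseteq N(P')$. In both cases $P\cup P'$ is $X$-loose. It follows that every component of $G-D$ is $X$-loose and has at most $\omega$ neighbours.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $\GG$ be pinnable, and fix $c$. The class of graphs $G$ such that $G-A\in\GG$ for some set $A$ of at most $c$ vertices is pinnable.
\end{lemma}
\begin{proof}
Take sets $X',D'$ for $G-A$ and $S\setminus A$, and put $X=X'\cup A$ and $D=D'\cup A$. Every $X$-loose set of $G$ is $X'$-loose in $G-A$, so it misses $D$. Each component of $G-D$ gains at most $c$ neighbours.
\end{proof}

To handle tree decompositions, we first show that looseness passes to bags.

\begin{lemma}\label{lem:project}
If $P$ is $X$-loose in $G$ and meets $B\subseteq V(G)$, then $P\cap B$ is $(X\cap B)$-loose in $\tor(G,B)$.
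\end{lemma}
\begin{proof}
Write $H=\tor(G,B)$. The set $P\cap B$ is connected in $H$. Call a walk of $G$ \emph{external} if none of its inner vertices is in $B$. Distinct vertices of $B$ that are joined by an external walk are adjacent in $H$.

Suppose first that $N(P)$ is a clique. Let $z,z'$ be distinct neighbours of $P\cap B$ in $H$. Follow external paths from $z$ and $z'$ towards $P\cap B$, and stop just before they first enter $P$. The two vertices reached lie in $N(P)$, so they are equal or adjacent. This gives an external walk from $z$ to $z'$. Hence the neighbourhood of $P\cap B$ in $H$ is a clique.

Now let $(P,Q)$ be a twin pair that avoids $X$. Let $z\in B\setminus(P\cup Q)$ be adjacent to $P\cap B$ in $H$. Follow an external path from $z$ towards $P\cap B$, and stop just before it first enters $P\cup Q$. The vertex reached has neighbours in both $P$ and $Q$. So there is an external walk from $z$ to $Q$.

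If $Q$ meets $B$, continue this walk inside $Q$ up to the first vertex in $B$. This shows that $z$ is adjacent to $Q\cap B$ in $H$. By symmetry, $(P\cap B,Q\cap B)$ is a twin pair of $H$. If $Q$ misses $B$, then any two neighbours of $P\cap B$ in $H$ are joined by an external walk through $Q$, so these neighbours form a clique.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $\GG$ be pinnable, and fix $c$. The class of graphs $G$ that have a tree decomposition of adhesion at most $c$ with $\tor(G,B)\in\GG$ for every bag $B$ is pinnable.
\end{lemma}
\begin{proof}
Let $J_0$ and $f_0$ be the bounds for $\GG$, and let $(T,(B_t))$ be the decomposition. If $S$ is empty, take $X=D=\emptyset$. Otherwise, for each vertex of $S$, mark one node whose bag contains it. Let $T_0$ be the minimal subtree containing these nodes, and also mark the nodes of degree at least three in $T_0$. At most $2|S|$ nodes are marked, and $T_0$ has maximum degree at most $|S|$. If the marked nodes are removed from $T$, each remaining component has at most two marked neighbours.

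For a marked node $t$, let $S_t$ consist of $S\cap B_t$ and the adhesion sets of the edges of $T_0$ at $t$. Then $|S_t|\le(c+1)|S|$. Take sets $X_t,D_t$ for $\tor(G,B_t)$ and $S_t$, and let $X$ and $D$ be their unions over all marked nodes. We have $S\subseteq X\subseteq D$ and $|X|\le2|S|f_0((c+1)|S|)$. If an $X$-loose set met some $D_t$, then \cref{lem:project} would give an $X_t$-loose set of $\tor(G,B_t)$ that meets $D_t$. So no $X$-loose set meets $D$.

Let $K$ be a component of $G-D$. Suppose that $K$ meets no marked bag. The nodes whose bags meet $K$ then lie in one component $T'$ of the unmarked part of $T$. Each neighbour of $K$ lies both in a bag of $T'$ and in a marked bag. It therefore lies in one of the at most two adhesion sets of edges leaving $T'$, and $|N(K)|\le2c$.

Suppose now that $K$ meets a marked bag $B_t$. We claim that $N(K)\subseteq D_t$. Let $z\in N(K)$ lie in $D_s$ for a marked node $s\ne t$, and let $Z$ be the adhesion set of the first edge on the path from $t$ to $s$. Then $Z\subseteq D_t$, and $Z$ meets every path from $B_t$ to $B_s$. The set $K\cup\{z\}$ contains such a path and $K$ misses $Z$. So $z\in Z$, as claimed.

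The set $K\cap B_t$ is connected in $\tor(G,B_t)$, so it lies in one component of $\tor(G,B_t)-D_t$. Every $z\in N(K)$ is a neighbour of this component, as we see by walking from $z$ through $K$ to the next vertex of $B_t$. Hence $|N(K)|\le J_0$. The bound $\max(J_0,2c)$ does not depend on $S$.
\end{proof}

\subsection{Twin Pairs on Surfaces}

Call two vertex sets \emph{apart} if they are disjoint and no edge joins them.

\begin{lemma}\label{lem:fan}
Let $(P,Q)$ be a twin pair of $H$, and let $R$ be a connected set disjoint from $P\cup Q$.
\begin{alphaenumerate}
\item If $H-(P\cup Q\cup R)$ contains $r$ disjoint paths from $N(R)$ to $N(P\cup Q)$, then $H/R$ has a $K_{3,r}$ minor.
\item If $H$ is $3$-connected and $R$ is apart from $P\cup Q$, then $H/R$ is not planar.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
For (a), each of the paths, which may be a single vertex, is adjacent to all of $P$, $Q$ and $R$. For (b), a set that meets all paths as in (a) separates $R$ from $P\cup Q$ in $H$, so it has at least three vertices. By Menger's theorem, (a) applies with $r=3$.
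\end{proof}

\begin{lemma}\label{lem:surface}
Let $H$ be a $3$-connected graph of Euler genus at most $g$. There is a set $X_0$ of at most $8g+14$ vertices such that
\begin{alphaenumerate}
\item no twin pair avoids $X_0$, or
\item $g\ge1$ and every component of $H-X_0$ has Euler genus less than $g$.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
For $g=0$, let $X_0$ consist of three vertices on one face. Adding a new vertex $z$ adjacent to them gives a $3$-connected planar graph. A twin pair avoiding $X_0$ would be a twin pair of this graph that is apart from $\{z\}$, contrary to \cref{lem:fan}(b).

Let $g\ge1$, and put $r=2g+3$ and $m=2r+1$, so that $2m=8g+14$. Call a connected set \emph{heavy} if it induces a graph of Euler genus $g$. By \cref{lem:contract}, contracting a heavy set leaves a planar graph. Consequently any two heavy sets intersect, and by \cref{lem:fan}(b),
\begin{equation}\label{eq:apart}
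\text{if $(P,Q)$ is a twin pair, then no heavy set is apart from $P\cup Q$.}
\end{equation}

Let $W$ be a smallest set that meets all heavy sets. If $|W|<2m$, then (b) holds with $X_0=W$. So assume $|W|\ge2m$. For every set $Y$ with $|Y|<m$, the graph $H-Y$ contains a heavy set. It therefore has exactly one heavy component, which we denote by $\hv(Y)$. The set $Y\cup(W\cap\hv(Y))$ meets all heavy sets, so the minimality of $W$ gives
\begin{equation}\label{eq:W}
|W\setminus\hv(Y)|\le|Y|.
\end{equation}

We next construct the third branch set of a $K_{3,r}$ minor. Let $R_0$ be a largest connected set that is not heavy and has fewer than $m$ neighbours. Pick $y\in N(R_0)$; this is possible because $V(H)$ is heavy. If there is no such set, let $R_0=\emptyset$ and let $y$ be any vertex. Put $R=R_0\cup\{y\}$. We have $|W\cap R|<m$. Indeed, if $R_0\ne\emptyset$, then $R$ is disjoint from $\hv(N(R_0))$, and \eqref{eq:W} applies.

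\begin{claim}\label{cl:paths}
There are $m$ disjoint paths from $N(R)$ to $W$ in $H$.
\end{claim}
\begin{claimproof}
Otherwise some set $Y$ with $|Y|<m$ meets all such paths. Let $R^*$ be the component of $H-(Y\setminus R)$ that contains $R$. Every vertex of $R^*\setminus R$ is reached from $N(R)$ by a path that avoids $R$ and $Y$. Hence $W\cap R^*\subseteq R$, and $|W\cap R^*|<m$. By \eqref{eq:W}, the heavy component contains more than $m$ vertices of $W$. So $R^*$ is not heavy, has fewer than $m$ neighbours, and is larger than $R_0$. This contradicts the choice of $R_0$.
\end{claimproof}

Let $X_1\subseteq N(R)$ consist of $N(R_0)\setminus\{y\}$ and the first vertices of these $m$ paths. Let $X_0$ consist of $X_1$, the vertex $y$, and one vertex of $\hv(N(R_0))$. Then $|X_0|\le2m$ and $N(R_0)\subseteq X_0$. Suppose, for a contradiction, that a twin pair $(P,Q)$ avoids $X_0$.

\begin{claim}
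The set $P\cup Q$ is disjoint from $R$.
\end{claim}
\begin{claimproof}
Otherwise we may assume that $Q$ meets $R_0$, and so $Q\subseteq R_0$. The set $P$ lies in one component of $H-N(R_0)$. By \eqref{eq:apart}, this is the heavy component. That component contains a vertex of $X_0$, so $P$ is a proper subset of it and has a neighbour in it. This neighbour is neither in $Q$ nor adjacent to $Q$, which contradicts the definition of a twin pair.
\end{claimproof}

The graph $H$ has no $K_{3,r}$ minor. By \cref{lem:fan}(a) and Menger's theorem, there is a set $Y'$ of fewer than $r$ vertices of $H-(P\cup Q\cup R)$ that meets all paths from $X_1$ to $N(P\cup Q)$ in this graph. Put $Y=Y'\cup\{y\}$. Then $|Y|\le r$, and $Y$ is disjoint from $P\cup Q$.

There is no path from $X_1$ to $P\cup Q$ in $H-Y$. To see this, consider a shortest one. Only its first vertex is in $X_1$, and only its last vertex is in $P\cup Q$. It cannot enter $R_0$, since it would have to leave through $N(R_0)\setminus\{y\}\subseteq X_1$. Without its last vertex, it is thus one of the paths that $Y'$ meets, a contradiction.

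Of the $m=2r+1$ paths in \cref{cl:paths}, at most $r$ meet $Y$, and by \eqref{eq:W} at most $r$ end outside $\hv(Y)$. One of them therefore lies in $\hv(Y)$, so $X_1$ meets $\hv(Y)$. It follows that $P\cup Q$ lies in other components of $H-Y$. It is then apart from $\hv(Y)$, contrary to \eqref{eq:apart}. Hence (a) holds.
\end{proof}

\pinning*
\begin{proof}
We first show by induction on $g$ that the class $\mathcal S_g$ of graphs of Euler genus at most $g$ is pinnable. Consider its $3$-connected members. Those that satisfy \cref{lem:surface}(a) form a pinnable class by \cref{lem:hit}, since cliques in $\mathcal S_g$ have bounded size. Those that satisfy \cref{lem:surface}(b) are obtained from disjoint unions of graphs in $\mathcal S_{g-1}$ by adding boundedly many vertices. They form a pinnable class by the induction hypothesis, \cref{lem:sums} with adhesion $0$, and \cref{lem:apex}. Adding the graphs with at most three vertices and applying \cref{lem:tutte,lem:sums}, we find that $\mathcal S_g$ is pinnable.

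By \cref{lem:apex}, the graphs that lie in $\mathcal S_k$ after the deletion of at most $k$ vertices form a pinnable class. This class is closed under subgraphs. For $G\in\CC_k$, it therefore contains $\tor(G,B)$ for every bag $B$ of the defining decomposition. \Cref{lem:sums} completes the proof.
\end{proof}

\subsection{Anchors}

\anchors*
\begin{proof}
We may assume that the given set is non-empty. Let $S$ be its union with $N(C)$, so that $|S|\le J+4$. Apply \cref{thm:pin} to $H=G\langle C\rangle$ and $S$ to obtain $X$ and $D$. Let $\bar x$ list $X$, beginning with $\bar a$. Its length is at most $M$. By \cref{lem:transport} with $R=C\setminus X$, the signatures of the vertices of $H$ are the same in $H$ and in $G$.

If some $w\in D$ were not pinned, it would share its signature with another vertex of $H$. Both vertices would lie outside $X$, and neither would be isolated, as $H$ is connected. By \cref{lem:twins}, an $X$-loose set of $H$ would contain $w$, which is impossible. So $D\subseteq U$. Every other vertex of $C$ lies in a component of $H-D$. Such a component is contained in $C\setminus X$ and has at most $J$ neighbours, all in $D$. It is therefore the interior of a cell.
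\end{proof}

\glue*
\begin{proof}
For (a), \cref{lem:transport} with $R=C\setminus X$ shows that $\gamma$ preserves signatures. So it maps the pinned vertices onto the pinned vertices, and the cells isomorphically onto the cells.

We turn to (b). By \cref{lem:transport}, each $\beta_{\bar b}$ preserves signatures. Let $w\in B(\bar b)$. If $w\in U$, then $\beta_{\bar b}(w)$ has the signature of the pinned vertex $\pi(w)$, so the two are equal. Conversely, if $\beta_{\bar b}(w)\in U'$, then $w$ has the signature of the pinned vertex $\pi^{-1}(\beta_{\bar b}(w))$, so $w\in U$. Thus $\beta_{\bar b}$ agrees with $\pi$ on pinned vertices and maps unpinned vertices to unpinned vertices.

Call the components of $G[C\setminus U]$ \emph{fragments}. All neighbours of a fragment are in $U$. For $Y\subseteq U$, let $K_Y$ be the union of the fragments whose neighbourhood is exactly $Y$. Define $K'_{Y'}$ in the same way for $p'$.

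\begin{claim}\label{cl:frag}
If $K_Y$ meets $B(\bar b)$, then $K_Y\subseteq B(\bar b)$. The same holds in $p'$.
\end{claim}
\begin{claimproof}
A fragment that meets the interior $R$ of a cell is contained in $R$, since it is connected and misses $N(R)\subseteq U$. So let $(R,\bar b)$ be a cell that contains a fragment $K$ with $N(K)=Y$.

If $Y$ meets $R$, then every fragment with neighbourhood $Y$ has a vertex adjacent to a vertex of $R$. This vertex is unpinned, so it lies in $R$, and $K_Y\subseteq R$. If $Y$ misses $R$, then $K=R$, because $R$ is connected. In that case $\bar b$ lists $Y$, and every fragment with neighbourhood $Y$ is itself the interior of a cell with boundary $\bar b$.
\end{claimproof}

The map $\beta_{\bar b}$ takes the fragments inside $B(\bar b)$ bijectively to the fragments inside $B'(\pi(\bar b))$, and it maps their neighbourhoods according to $\pi$. By \cref{cl:frag}, applied on both sides, it maps every non-empty $K_Y\subseteq B(\bar b)$ onto $K'_{\pi(Y)}$. Since both tuples are anchors, every fragment on either side lies in a cell. It follows that $K_Y$ is non-empty if and only if $K'_{\pi(Y)}$ is.

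By \cref{cl:frag} again, all vertices of $K_Y$ choose the same tuple $\bar b$ in the definition of $\alpha$. So for each non-empty $K_Y$, the map $\alpha$ restricts to an isomorphism $G\langle K_Y\rangle\to G\langle K'_{\pi(Y)}\rangle$. The set $U$ and the sets $K_Y$ partition $C\cup N(C)$. Every edge of $G\langle C\rangle$ lies within $U$ or in some $G\langle K_Y\rangle$. The same holds for $p'$. Hence $\alpha$ is an isomorphism, and it maps $\bar a$ to $\bar a'$ because $\pi$ does.
\end{proof}

\section{Dynamic Isomorphism: The Details}\label{sec:details}

Suppose that the edge $uv$ has been inserted or deleted. We write $G^-$, $\Map^-$ and $\Cnt^-$ for the old graph and relations, and $G$ for the new graph. By \cref{lem:basic}, the pieces of both graphs and the new relation $\Eq$ are available.

A piece is \emph{untouched} if its interior contains neither $u$ nor $v$. No edge incident with such an interior has changed, and isomorphisms of pieces disregard edges within the boundary. So $G^-$ and $G$ have the same untouched pieces, with the same isomorphisms between them. An untouched piece is good in $G^-$ if and only if it is good in $G$.

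\subsection{Counting Siblings}

Let $q$ be a good untouched piece, let $y$ be a vertex, and let $Z$ be a set of at most $M+2$ vertices that contains $u$ and $v$. Let $c(q,y,Z)$ be the number of pieces of $G$ that have the same boundary as $q$, are isomorphic to $q$, have a leader at most $y$, and have an interior disjoint from $Z$.

\begin{lemma}\label{lem:count}
The number $c(q,y,Z)$ is first-order definable from the old auxiliary relations.
\end{lemma}
\begin{proof}
The pieces in question are untouched, so we may count them in $G^-$. We start from $\Cnt^-(q,y)$ and subtract the number of pieces counted there whose interior meets $Z$. These pieces are recognised by $\Map^-$, because $q$ is good. Their interiors are disjoint, so there are at most $M+2$ of them, and a formula can count them.
\end{proof}

\subsection{Updating the Isomorphisms}\label{sec:map}

Let $p=(C,\bar a)$ be a good piece of $G$. Call an anchor $\bar x$ of $p$ \emph{fresh} if it has length at most $M$ and contains $\{u,v\}\cap C$. All cells of a fresh anchor are untouched. They are also good, since $\CC_k$ is closed under subgraphs.

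\begin{lemma}\label{lem:cells}
Let $(R,\bar b)$ be a cell of a fresh anchor $\bar x$. The cells with boundary $\bar b$ are exactly the pieces of $G$ with boundary $\bar b$ whose interior is disjoint from $X\cup\{u,v\}$.
\end{lemma}
\begin{proof}
Every cell has this property. For the converse, note that $R$ is a proper subset of the connected set $C$, as $X$ meets $C$. So $\bar b$ contains a vertex of $C$. The interior of any piece with boundary $\bar b$ contains a neighbour of this vertex, and thus meets $C\cup N(C)$. If it is disjoint from $X\supseteq N(C)$, then it is contained in $C\setminus X$, and the piece is a cell.
\end{proof}

For a cell $q$ with leader $y$, define its \emph{position} to be $c(q,y,X\cup\{u,v\})$. By \cref{lem:cells}, the positions number the cells of a given boundary and isomorphism type as $1,2,3,\dots$.

Now let $p,p'$ be any two pieces of $G$, and let $\bar x,\bar x'$ be tuples of the same length, at most $M$. We define a \emph{candidate} relation between the vertices of $p$ and $p'$ as follows.
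\begin{enumerate}
\item Determine $U$ and $U'$ from $\Eq$. Let $\pi$ relate the vertices of $U$ and $U'$ that have equal signatures. Relate each $w\in U$ to $\pi(w)$.
\item For an unpinned vertex $w$ of $p$, find the first tuple $\bar b$ such that $w$ lies in the interior of a cell $q$ with boundary $\bar b$.
\item Find the cell $q'$ of $p'$ that has boundary $\pi(\bar b)$ and the same position as $q$, and for which $\Map^-(q,q',\cdot,\cdot)$ is non-empty. Relate $w$ to its image under this map.
\end{enumerate}
With positions computed by the formula of \cref{lem:count}, this is a first-order definition with parameters $p,p',\bar x,\bar x'$. For unsuitable parameters it defines some relation about which we claim nothing.

We let $\Map(p,p',\cdot,\cdot)$ be the candidate of the first pair $(\bar x,\bar x')$ whose candidate is an isomorphism from $p$ to $p'$. If there is no such pair, we leave it empty.

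\begin{lemma}\label{lem:map}
The new relation $\Map$ has the properties required in \cref{sec:aux}.
\end{lemma}
\begin{proof}
By construction, only isomorphisms are stored. Let $p=(C,\bar a)$ be good, and let $\gamma$ be an isomorphism from $p$ to $p'=(C',\bar a')$. By \cref{lem:anchors}, there is an anchor $\bar x$ of $p$ of length at most $M$ that contains
\[
(\{u,v\}\cap C)\ \cup\ \gamma^{-1}(\{u,v\}\cap C').
\]
By \cref{lem:glue}(a), the tuple $\bar x'=\gamma(\bar x)$ is a compatible anchor of $p'$. Both anchors are fresh. So all cells on both sides are good and untouched, $\Map^-$ decides their isomorphism, and their positions are computed correctly.

By compatibility, pairing isomorphic cells of equal position gives, for each $\bar b$, a bijection between the cells of $p$ with boundary $\bar b$ and the cells of $p'$ with boundary $\pi(\bar b)$. The candidate of $(\bar x,\bar x')$ is therefore a map $\alpha$ as in \cref{lem:glue}(b), and it is an isomorphism.
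\end{proof}

\subsection{Proof of \cref{lem:update}}

\update*
\begin{proof}
In the edgeless graph, the pieces are the single vertices with empty boundary. The isomorphisms between them are trivial, and $\Cnt(p,y)=y$. So the initial relations are first-order definable.

After a change, we update $\Map$ as in \cref{sec:map}; this is correct by \cref{lem:map}. It remains to compute $\Cnt(p,y)$ for a good piece $p$ of $G$. The new relation $\Map$ recognises the pieces that have the same boundary as $p$ and are isomorphic to it. At most two of them contain $u$ or $v$ in their interior, and we count those with a leader at most $y$ directly. If none of the recognised pieces is untouched, we are done. Otherwise let $q$ be the first untouched one. It is good, so \cref{lem:count} gives the remaining contribution $c(q,y,\{u,v\})$.

The program evaluates these formulas for all pieces. Nothing is required of the result for pieces that are not good.
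\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that isomorphism, together with a witness, can be maintained in $\DynFO$ on every vortex-free class, even if the graphs leave the class in between. The program does not decide membership in the class, so an empty answer is conclusive only when one of the graphs is known to belong to it.

The main remaining question is whether every class with an excluded minor can be handled. This will need a further idea, because \cref{thm:pin} fails with a single vortex. Take the $\ell^2\times\ell^2$ grid and divide its top row into $\ell$ segments of $\ell$ vertices. For each segment, add two new vertices adjacent to all of it. These graphs are planar with one vortex of bounded width, so they exclude a fixed minor~\cite{JW}. Given $J$ and $f$, let $S$ consist of $J+1$ vertices of the bottom row, and let $\ell$ be large. Any set $X$ of size at most $f(J+1)$ is avoided by one of the added pairs, and this pair is a twin pair. Each of its two vertices lies outside $D$ and is joined to $S\subseteq D$ by $J+1$ paths that share only their first vertex. Its component in $G-D$ therefore has more than $J$ neighbours.

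It would also be interesting to maintain a canonical form instead of an isomorphism, and to allow batches of changes of non-constant size.

\end{document}
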